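\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{charter}
\usepackage{cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rno}{\R^n\setminus\{o\}}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Kpol}{\mathcal{K}^n_{\mathrm{pol}}}
\newcommand{\fconvf}{{\mathrm{Conv}(\R^n;\R)}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\bZ}{\bar{\oZ}}
\newcommand{\oX}{\operatorname{X}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\oV}{\operatorname{V}}
\newcommand{\oz}{\operatorname{z}}
\newcommand{\om}{\operatorname{m}}
\newcommand{\ot}{\operatorname{t}}
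\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\On}{\operatorname{O}(n)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\dt}{\operatorname{det}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Hess}{{\operatorname{D}}^2}

\begin{document}
\title{A Hadwiger--Alesker Theorem for Equivariant Valuations\\ on Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuous polynomial valuations on convex functions are classified under the assumption of equivariance with respect to a compact group that acts transitively on the sphere. The valuations may take values in any finite-dimensional representation of the group, and they are not assumed to be simple, smooth, or homogeneous. In the dually epi-translation invariant case, each homogeneous component corresponds to finitely many continuous functions on a half-line, whose values at zero describe its restriction to convex bodies. An explicit classification of tensor-valued valuations follows. In addition, functional intrinsic moments are shown to exist for singular densities, and the simplicity assumption is removed from the characterization of the functional moment vector by Mouamine and Mussnig.
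\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\paragraph{Equivariant Valuations on Convex Bodies}
Throughout, $n\geq 2$. We write $\Kn$ for the space of convex bodies in $\Rn$ with the Hausdorff metric, $B^n$ for the unit ball, $\sn$ for the unit sphere, and $o$ for the origin. A map $\mu$ from $\Kn$ to a vector space is a \textit{valuation} if $\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ whenever $K,L,K\cup L\in\Kn$.

Hadwiger \cite{hadwiger} proved that the intrinsic volumes span the continuous, rigid motion invariant valuations. Hadwiger and Schneider \cite{hadwiger_schneider} found the vector-valued counterpart, which characterizes the intrinsic moments. Alesker extended these results to valuations that depend polynomially on translations and to tensor-valued valuations \cite{alesker_annals,alesker_tensor}. He also showed that the space of invariant valuations remains finite-dimensional when $\SO(n)$ is replaced by any compact group that is transitive on $\sn$ \cite{alesker_adv}. Valuations with values in arbitrary representations of $\SO(n)$ were treated by Alesker, Bernig, and Schuster \cite{abs}. The aim of this article is a classification on convex functions that allows all of these generalizations at the same time.

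\paragraph{Valuations on Convex Functions}
Let $\fconvf$ be the space of convex functions $v\colon\Rn\to\R$ with the topology of pointwise convergence. It contains the support function $h_K$ of every $K\in\Kn$. Let $W$ be a finite-dimensional real vector space. A map $\oZ\colon\fconvf\to W$ is a \textit{valuation} if
\[
\oZ(\max\{v,w\})+\oZ(\min\{v,w\})=\oZ(v)+\oZ(w)
\]
whenever $v$, $w$, and $\min\{v,w\}$ are convex. It is \textit{polynomial of degree at most $d$} if, for each $v$, the map $\ell\mapsto\oZ(v+\ell)$ is a polynomial of degree at most $d$ on the space of affine functions. For $d=0$ one calls $\oZ$ \textit{dually epi-translation invariant}.

Examples with $d=1$ are the valuations $\oz\colon\fconvf\to\Rn$ that are \textit{vertically translation invariant}, that is, unchanged when constants are added, and \textit{dually translation covariant}, that is,
\[
\oz(v+\langle y,\cdot\rangle)=\oz(v)+\oz^0(v)\,y
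\]
for all $y\in\Rn$, with a real-valued \textit{associated map} $\oz^0$. A valuation is \textit{dually simple} if it vanishes on every sum of an affine function and a convex function that factors through a linear map of rank less than $n$.

We write $\MA(v;\cdot)$ for the Monge--Amp\`ere measure of $v$. The Hessian measure $\Theta_0(v;\cdot)$ is its lift to the graph of the subdifferential $\partial v$ in $\Rn\times\Rn$; see \cite{clm_hessian}. Our starting point is the following result \cite[Theorem 1.4 and Corollary 1.5]{mm1}.

\begin{theorem}[Mouamine--Mussnig]
\label{thm:mm}
The continuous, dually translation covariant, vertically translation invariant, dually simple valuations $\oz\colon\fconvf\to\Rn$ are precisely the maps
\[
\oz(v)=\int_{\Rn}\psi(x)\d\MA(v;x)+\int_{\Rn\times\Rn}\zeta(x)y\d\Theta_0(v;(x,y))
\]
with $\psi\in C_c(\Rn;\Rn)$ and $\zeta\in C_c(\Rn)$. For $n\geq3$, the rotation equivariant ones are those where $\zeta$ is radial and $\psi(x)=\xi(|x|)x$ for $x\neq o$, with a function $\xi$ on $(0,\infty)$.
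\end{theorem}

Without simplicity, valuations of intermediate degrees of homogeneity appear, and their densities may be singular at the origin. To our knowledge, complete classifications under a transitive group have been obtained in three cases, each with $d=0$ and each by its own argument:
\begin{itemize}
\item real-valued, rotation invariant valuations, by Colesanti, Ludwig, and Mussnig \cite{clm1} (see also \cite{clm4,knoerr_singular});
\item $\Rn$-valued, rotation equivariant valuations, by Mouamine and Mussnig \cite{mm2};
\item real-valued, unitarily invariant valuations, by Knoerr \cite{knoerr_unitary}.
\end{itemize}
Without a group, polynomial valuations of top degree of homogeneity were classified by Knoerr and Ulivelli \cite{knoerr_ulivelli}. Knoerr described the smooth valuations with $d=0$ \cite{knoerr_pws}, and he recently obtained integral representations for measure-valued polynomial local functionals \cite{knoerr_local}. These representations do not decide which non-smooth densities give continuous valuations.

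\paragraph{Equivariant Valuations on Convex Functions}
From now on, $G$ is a closed subgroup of $\On$ that acts transitively on $\sn$, and $W$ carries a continuous linear action of $G$. We call $\oZ$ \textit{$G$ equivariant} if $\oZ(v\circ\vartheta^{-1})=\vartheta\oZ(v)$ for all $v$ and all $\vartheta\in G$.

For a symmetric $n\times n$ matrix $C$ and a linear subspace $E$, let $\dt_E(C)$ be the determinant of the quadratic form $C$ restricted to $E$. For $1\leq j\leq n$ and $z\in\sn$, put
\[
\cR_j(z)=\operatorname{span}\{\dt_E:\dim E=j,\ z\in E\}.
\]
Let $\cA_j=\cA_j(G,W)$ be the space of all maps $a$ that assign to each $z\in\sn$ a $W$-valued polynomial $a(z;\cdot)\in\cR_j(z)\otimes W$ such that
\[
a(\vartheta z;\vartheta C\vartheta^{-1})=\vartheta\,a(z;C)\qquad\text{for }\vartheta\in G.
\]
By transitivity, $a$ is smooth in $z$, and $\cA_j$ is isomorphic to the space of elements of $\cR_j(z)\otimes W$ that are fixed by the stabilizer of a single $z$. In particular, $\cA_j$ is finite-dimensional.

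We call $L\in\Kn$ \textit{smooth} if $h_L\in C^\infty(\Rno)$. For a tuple $\bL=(L_1,\ldots,L_{n-j})$ of smooth bodies, set
\[
D_\bL(z;C)=D\big(C[j],\Hess h_{L_1}(z),\ldots,\Hess h_{L_{n-j}}(z)\big),
\]
where $D$ is the mixed discriminant and $[j]$ indicates $j$ repetitions. Let $\cB_j$ consist of those $a\in\cA_j$ that are finite sums $\sum_i w_iD_{\bL_i}$ with constant vectors $w_i\in W$. Finally, let $\Val_j(G,W)$ be the space of continuous, translation invariant, $G$ equivariant valuations $\Kn\to W$ that are homogeneous of degree $j$.

\begin{theorem}
\label{thm:invariant}
Let $1\leq j\leq n$ and let $\alpha\in C_c([0,\infty);\cA_j)$ satisfy $\alpha(0)\in\cB_j$. There is a unique continuous valuation $\oZ_{j,\alpha}\colon\fconvf\to W$ such that
\begin{equation}
\label{eq:z_alpha}
\oZ_{j,\alpha}(v)=\int_{\Rn}|x|^{j-n}\,\alpha(|x|)\Big(\frac{x}{|x|};\Hess v(x)\Big)\d x
\end{equation}
for $v\in\fconvf\cap C^2(\Rn)$. The valuation $K\mapsto\oZ_{j,\alpha}(h_K)$ depends only on $\alpha(0)$, and this defines an isomorphism $\cB_j\to\Val_j(G,W)$.

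A map $\oZ\colon\fconvf\to W$ is a continuous, dually epi-translation invariant, $G$ equivariant valuation, if and only if
\[
\oZ=w+\oZ_{1,\alpha_1}+\cdots+\oZ_{n,\alpha_n}
\]
with a $G$ invariant vector $w\in W$ and functions $\alpha_j\in C_c([0,\infty);\cA_j)$ such that $\alpha_j(0)\in\cB_j$. These data are uniquely determined by $\oZ$.
\end{theorem}

Thus, the valuations that are homogeneous of degree $j$ are parametrized by $\dim\cA_j$ functions from $C_c([0,\infty))$. Of these, $\dim\Val_j(G,W)$ are arbitrary and the others vanish at $0$. This is the only restriction.

\paragraph{Polynomial Valuations}
Let $W_k$ be the space of $W$-valued homogeneous polynomials of degree $k$ on the space of affine functions. The group acts on $W_k$ by $(\vartheta p)[\ell]=\vartheta\,p[\ell\circ\vartheta]$. For $\zeta\in C_c(\Rn;W_k)$, put
\[
\Psi_\zeta(v)=\int_{\Rn\times\Rn}\zeta(x)\big[v(x)+\langle y,\cdot-x\rangle\big]\d\Theta_0(v;(x,y)).
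\]
For $0\leq j\leq n$ and $\bL=(L_1,\ldots,L_{n-j})$, the function $\Psi_\zeta(v+\sum_i\lambda_ih_{L_i})$ is a polynomial in $\lambda_1,\ldots,\lambda_{n-j}\geq0$ (see Section~\ref{se:polynomial}). We denote $j!/n!$ times its coefficient of $\lambda_1\cdots\lambda_{n-j}$ by $\Psi_\zeta(v;\bL)$.

Let $\PV_d(G,W)$ be the space of continuous, $G$ equivariant valuations that are polynomial of degree at most $d$, with $\PV_{-1}(G,W)=\{0\}$. The \textit{leading term} $\oZ^{(d)}(v)\in W_d$ of such a valuation is the part of degree $d$ of $\ell\mapsto\oZ(v+\ell)$. The following is our main result.

\begin{theorem}
\label{thm:polynomial}
A $G$ equivariant map $\oZ\colon\fconvf\to W$ is a continuous valuation that is polynomial of degree at most $d$, if and only if it is a finite sum of maps
\[
v\mapsto\Psi_\zeta(v;L_1,\ldots,L_{n-j})
\]
with $0\leq j\leq n$, $0\leq k\leq d$, $\zeta\in C_c(\Rn;W_k)$, and smooth convex bodies $L_i$. Moreover, the sequence
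\[
0\longrightarrow\PV_{d-1}(G,W)\longrightarrow\PV_d(G,W)\xrightarrow{\ \oZ\mapsto\oZ^{(d)}\ }\PV_0(G,W_d)\longrightarrow0
\]
is exact.
\end{theorem}

Hence $\PV_d(G,W)$ is isomorphic to $\bigoplus_{k=0}^d\PV_0(G,W_k)$, and Theorem~\ref{thm:invariant} parametrizes every summand. The equivariant part of Theorem~\ref{thm:mm} concerns dually simple elements of $\PV_1(\SO(n),\Rn)$. Its first part, which involves no group, also extends to all degrees. This needs only an iteration of the argument in \cite{mm1}.

\begin{theorem}
\label{thm:simple}
A map $\oZ\colon\fconvf\to W$ is a continuous, dually simple valuation that is polynomial of degree at most $d$, if and only if $\oZ=\Psi_{\zeta_0}+\cdots+\Psi_{\zeta_d}$ with $\zeta_k\in C_c(\Rn;W_k)$. The functions $\zeta_k$ are unique.
\end{theorem}

\paragraph{Vector- and Tensor-Valued Valuations}
We work out two cases explicitly. Let $C_b((0,\infty))$ be the set of continuous functions on $(0,\infty)$ with bounded support. Following \cite{clm1,mm2}, we set $D_n^n=C_c([0,\infty))$ and
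\begin{align*}
D_j^n&=\Big\{\zeta\in C_b((0,\infty)):\lim_{s\to0^+}s^{n-j}\zeta(s)=0,\ \lim_{s\to0^+}\int_s^\infty t^{n-j-1}\zeta(t)\d t\text{ exists in }\R\Big\}&&(1\leq j<n),\\
T_j^n&=\Big\{\xi\in C_b((0,\infty)):\lim_{s\to0^+}s^{n-j+1}\xi(s)=0\Big\}&&(1\leq j\leq n).
\end{align*}
Write $[C]_j$ for the $j$th elementary symmetric function of the eigenvalues of $C$. The \textit{functional intrinsic moments} and \textit{Minkowski vectors} of \cite{mm1} are given on $C^2$ functions by
\begin{equation}
\label{eq:moments}
\oz_{j+1,\zeta}^*(v)=\int_{\Rn}\zeta(|x|)\nabla v(x)[\Hess v(x)]_j\d x,\qquad
\ot_{j,\xi}^*(v)=\int_{\Rn}\xi(|x|)x\,[\Hess v(x)]_j\d x.
\end{equation}
The second family extends continuously to $\fconvf$ for $\xi\in T_j^n$ \cite{mm2}. Whether the first admits singular densities was left open in \cite[Section 4]{mm1}. We show that it extends continuously for every $\zeta\in D_j^n$, and we obtain a functional Hadwiger--Schneider theorem. Here, $\oz_1^*(v)=\operatorname{vol}_n(B^n)^{-1}\int_{\sn}v(z)z\d z$, where $\!\d z$ refers to spherical Lebesgue measure.

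\begin{theorem}
\label{thm:vector}
For $n\geq3$, a map $\oz\colon\fconvf\to\Rn$ is a continuous, dually translation covariant, vertically translation invariant, $\SO(n)$ equivariant valuation, if and only if
\[
\oz=c\,\oz_1^*+\sum_{j=1}^n\big(\oz_{j+1,\zeta_j}^*+\ot_{j,\xi_j}^*\big)
\]
with $c\in\R$, $\zeta_j\in D_j^n$, and $\xi_j\in T_j^n$. These data are unique. For $n=2$, the statement is true with $\operatorname{O}(2)$ in place of $\SO(2)$.
\end{theorem}

The two terms with $j=n$ are the equivariant valuations in Theorem~\ref{thm:mm}.

Next, identify symmetric tensors of rank $p$ with homogeneous polynomials of degree $p$ in $y\in\Rn$, so that $x^k$ stands for $\langle x,y\rangle^k$ and $Q$ for $|y|^2$. Put $Y_k(x)=|x|^{1-k}x^k$. Using mixed Monge--Amp\`ere measures, extended linearly to differences of convex functions, we define
\[
\MA_j(v;\cdot)=\MA(v[j],h_{B^n}[n-j];\cdot),\qquad\MA_j^k(v;\cdot)=\MA(v[j],Y_k,h_{B^n}[n-j-1];\cdot),
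\]
the latter for $j<n$. Let $I=\{k\in\{0,\ldots,p\}:p-k\text{ is even}\}$.

\begin{corollary}
\label{cor:tensor}
Let $1\leq j\leq n$. A map $\oZ$ from $\fconvf$ to the symmetric tensors of rank $p$ is a continuous, dually epi-translation invariant, $\On$ equivariant valuation that is homogeneous of degree $j$, if and only if
\[
\oZ(v)=\sum_{k\in I}Q^{\frac{p-k}2}\int_{\Rn}\beta_k(|x|)\Big(\frac{x}{|x|}\Big)^k\d\MA_j(v;x)+\sum_{k\in I,\,k\geq2}Q^{\frac{p-k}2}\int_{\Rn}\gamma_k(|x|)\d\MA_j^k(v;x)
\]
with $\beta_k,\gamma_k\in C_c([0,\infty))$ such that $\beta_k(0)=0$ for $k\geq1$. For $j=n$ the second sum is omitted, and for $j=1$ the first sum is restricted to $k\leq1$. The functions $\beta_k$ and $\gamma_k$ are unique.
\end{corollary}

For $p=0$ and $p=1$, these are the $\On$ versions of the classifications in \cite{clm1} and \cite{mm2}.

\paragraph{Plan of This Article}
Section~\ref{se:preliminaries} contains the linear algebra and the known results that we need. Theorem~\ref{thm:invariant} is proved in Section~\ref{se:invariant}. We encode a valuation by a divergence-free distribution and show that this distribution is determined by its part tangential to the spheres around $o$. The tangential part is then computed from the values of the valuation on explicit test functions. There is no induction on the dimension and no approximation by smooth valuations. Theorems~\ref{thm:polynomial} and~\ref{thm:simple} are proved in Section~\ref{se:polynomial}, Theorem~\ref{thm:vector} in Section~\ref{se:vector}, and Corollary~\ref{cor:tensor} in Section~\ref{se:tensor}.

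Several ideas come from earlier work. Proposition~\ref{prop:current} is a variant of Knoerr's description of Goodey--Weil distributions by products of minors \cite{knoerr_pws}, and its proof uses his idea of restricting to subspaces. Our test functions generalize the cones $(|x|-s)_+$ with which densities are recovered in \cite{clm1,knoerr_singular}. Mixed Monge--Amp\`ere measures involving $h_{B^n}$ were introduced to this subject in \cite{clm3}. The passage from mixed volumes to valuations on functions is due to Alesker \cite{alesker_ma}, and induction on leading terms is used in \cite{alesker_annals,knoerr_ulivelli,mm1}.

\section{Preliminaries}
\label{se:preliminaries}
\paragraph{Minors}
If $R$ is a homogeneous polynomial of degree $k$ on symmetric matrices, we write $R(C_1,\ldots,C_k)$ for its polarization. Let $P_z$ be the orthogonal projection onto $z^\perp$. A symmetric matrix $B$ is \textit{tangential} at $z$ if $Bz=o$. Besides $\cR_j(z)$, we use the spaces
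\[
\cM_k=\operatorname{span}\{\dt_F:\dim F=k\},\qquad\cT_k(z)=\operatorname{span}\{\dt_F:\dim F=k,\ F\subseteq z^\perp\},
\]
where $\dt_{\{o\}}=1$. Elements of $\cT_k(z)$ depend only on $P_zCP_z$.

\begin{lemma}
\label{le:minors}
Let $z\in\sn$, $0\leq k\leq n-1$, and $1\leq j\leq n$.
\begin{enumerate}
\item[(a)] Let $p$ be a polynomial on the real $n\times k$ matrices $w=(w_1,\ldots,w_k)$ with $p(wA)=\det(A)^2p(w)$ for all invertible $k\times k$ matrices $A$. Then $p(w)=R(w_1\otimes w_1,\ldots,w_k\otimes w_k)$ for a unique $R\in\cM_k$.
\item[(b)] If $R\in\cM_k$, then $C\mapsto R(P_zCP_z)$ belongs to $\cT_k(z)$.
\item[(c)] Setting $R^\flat(C)=R(z\otimes z,C[j-1])$ defines an isomorphism $R\mapsto R^\flat$ from $\cR_j(z)$ to $\cT_{j-1}(z)$. If $R\in\cR_j(z)$ and $B_2,\ldots,B_j$ are tangential, then
\[
R(C,B_2,\ldots,B_j)=\langle Cz,z\rangle\,R(z\otimes z,B_2,\ldots,B_j).
\]
\item[(d)] The polynomials $C\mapsto D(C[j],B_1,\ldots,B_{n-j})$ with tangential $B_i$ span $\cR_j(z)$.
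\end{enumerate}
\end{lemma}
\begin{proof}
If $\eta_F$ is a unit $k$-vector spanning $F$, then $\dt_F(C)=\langle(\wedge^kC)\eta_F,\eta_F\rangle$. This gives (b), since $(\wedge^kP_z)\eta_F$ is a decomposable $k$-vector in $z^\perp$. It also gives
\begin{equation}
\label{eq:rank_one}
k!\,\dt_F(w_1\otimes w_1,\ldots,w_k\otimes w_k)=\langle\eta_F,w_1\wedge\cdots\wedge w_k\rangle^2.
\end{equation}

(a) By the first fundamental theorem of invariant theory for the special linear group \cite[Chapter II]{weyl}, $p$ is a polynomial in the maximal minors of $w$. By homogeneity, it is a quadratic form in $\eta=w_1\wedge\cdots\wedge w_k$. So $p$ is given by a linear functional on the span $U$ of the tensors $\eta\otimes\eta$ with decomposable $\eta$. This functional is the scalar product with an element of $U$, so $p$ is a linear combination of the functions \eqref{eq:rank_one}. Uniqueness holds because the matrices $w\otimes w$ span the symmetric matrices.

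(c) Let $E=\R z\oplus F$ with $F\subseteq z^\perp$ and $\dim F=j-1$. From $\dt_E(C+t\,z\otimes z)=\dt_E(C)+t\dt_F(C)$ we get $\dt_E^\flat=\dt_F/j$, so the map is well-defined and onto. If $c=\langle Cz,z\rangle\neq0$, the Schur complement formula gives
\[
R(C)=jc\,R^\flat(C-c^{-1}Cz\otimes Cz)
\]
for $R=\dt_E$, and hence for all $R\in\cR_j(z)$. So the map is injective. For tangential $B$, the derivative of $\dt_E(B+tC)$ at $t=0$ is $\langle Cz,z\rangle\dt_F(B)$. Polarizing in $B$ yields the last claim.

(d) By multilinearity, it suffices to take $B_i=b_i\otimes b_i$ with $b_i\in z^\perp$. The polynomial vanishes if the $b_i$ are linearly dependent. Otherwise, it is a positive multiple of $\dt_E$ with $E=\{b_1,\ldots,b_{n-j}\}^\perp$.
\end{proof}

\paragraph{Support Functions and Mixed Monge--Amp\`ere Measures}
Let $\cH$ be the space of positively $1$-homogeneous functions on $\Rn$ that are smooth on $\Rno$. Each $h\in\cH$ is a difference of support functions of smooth bodies. The matrix $\Hess h(z)$ is tangential at $z$, and $\Hess h(rz)=r^{-1}\Hess h(z)$. For $h(x)=|x|^{1-k}\langle x,y\rangle^k$, differentiation in directions orthogonal to $z$ gives
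\begin{equation}
\label{eq:hess_y}
\Hess h(z)=(1-k)\langle z,y\rangle^kP_z+k(k-1)\langle z,y\rangle^{k-2}P_zy\otimes P_zy.
\end{equation}

Let $\Kpol$ be the set of bodies whose support function agrees with a polynomial on $\sn$. It is dense in $\Kn$: for smooth $K$ and $\varepsilon>0$, approximate $h_{K+\varepsilon B^n}$ by polynomials in $C^2(\sn)$. Adding a large multiple of $|x|$ to the function in \eqref{eq:hess_y} with $k=2$ shows that the matrices $\Hess h_L(z)$ with $L\in\Kpol$ span the tangential matrices at $z$.

The mixed volume of smooth bodies is given by
\begin{equation}
\label{eq:mixed_volume}
V(K_1,\ldots,K_n)=\int_{\sn}h_{K_1}(z)\,D\big(z\otimes z,\Hess h_{K_2}(z),\ldots,\Hess h_{K_n}(z)\big)\d z;
\end{equation}
see \cite[Sections 2.5 and 5.1]{schneider}.

The mixed Monge--Amp\`ere measure $\MA(v_1,\ldots,v_n;\cdot)$ is the polarization of $\MA(v;\cdot)$. It has the density $D(\Hess v_1,\ldots,\Hess v_n)$ on every open set where the $v_i$ are of class $C^2$. For $\zeta\in C_c(\Rn;W)$ and $\bL=(L_1,\ldots,L_{n-j})$, the map
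\[
v\mapsto\int_{\Rn}\zeta\d\MA_\bL(v),\qquad\text{where}\quad\MA_\bL(v)=\MA(v[j],h_{L_1},\ldots,h_{L_{n-j}};\cdot),
\]
is a continuous, dually epi-translation invariant valuation \cite[Section 4]{clm3}. Since $\MA(v;\{o\})$ is the volume of $\partial v(o)$, the measure $\MA_\bL(v)$ has mass $V(\partial v(o)[j],\bL)$ at $o$. This mass is zero if $j\geq1$ and $v$ is differentiable. Therefore,
\begin{equation}
\label{eq:ma_l}
\int_{\Rn}\zeta\d\MA_\bL(v)=\int_{\Rn}\zeta(x)|x|^{j-n}D_\bL\Big(\frac{x}{|x|};\Hess v(x)\Big)\d x
\end{equation}
for $j\geq1$, smooth bodies $L_i$, and convex $v\in C^2(\Rn)$.

\paragraph{Valuations}
A map $\oZ$ on $\fconvf$ is \textit{homogeneous of degree $j$} if $\oZ(\lambda v)=\lambda^j\oZ(v)$ for $\lambda>0$. The next three theorems will be applied to each coordinate of a $W$-valued valuation. The first collects results from \cite{clm_hom} and, for the last assertion, \cite[Theorem 3.5]{clm4}.

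\begin{theorem}[Colesanti--Ludwig--Mussnig]
\label{thm:clm}
Every continuous, dually epi-translation invariant valuation $\oZ\colon\fconvf\to\R$ is the sum of a constant and of such valuations that are homogeneous of degrees $1,\ldots,n$. If $\oZ$ is homogeneous of degree $n$, or if $\oZ$ is dually simple, then $\oZ(v)=\int_{\Rn}\zeta\d\MA(v;\cdot)$ for some $\zeta\in C_c(\Rn)$. This also holds for $n=1$.
\end{theorem}

If such a valuation $\oZ$ is homogeneous of degree $j\geq1$, then its \textit{polarization}
\begin{equation}
\label{eq:polarization}
\bZ(v_1,\ldots,v_j)=\frac1{j!}\sum_{\emptyset\neq J\subseteq\{1,\ldots,j\}}(-1)^{j-|J|}\oZ\Big(\sum_{i\in J}v_i\Big)
\end{equation}
is additive and positively homogeneous in each entry, and $\bZ(v,\ldots,v)=\oZ(v)$; see \cite[Theorem 23]{clm_hom} and \cite{knoerr_support}. By \eqref{eq:polarization}, it is symmetric and jointly continuous, and it vanishes if one entry is affine. We extend $\bZ$ multilinearly to the space $\cD$ of differences of finite convex functions, which contains $C^\infty(\Rn)$ and $\cH$. The following is \cite[Theorem 2]{knoerr_support}.

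\begin{theorem}[Knoerr]
\label{thm:gw}
For $\oZ$ as above, there is a compactly supported distribution on $(\Rn)^j$, with support in the diagonal, whose value at $f_1\otimes\cdots\otimes f_j$ is $\bZ(f_1,\ldots,f_j)$ for all smooth convex functions $f_1,\ldots,f_j$.
\end{theorem}

We also need the solution of McMullen's conjecture \cite{alesker_gafa}.

\begin{theorem}[Alesker]
\label{thm:alesker}
Every continuous, translation invariant valuation $\Kn\to\R$ that is homogeneous of degree $j$ can be approximated by linear combinations of mixed volumes $V(\,\cdot\,[j],L_1,\ldots,L_{n-j})$, uniformly on the bodies contained in $B^n$.
\end{theorem}

Lastly, we will use the following observation about averages with respect to the Haar probability measure of $G$. If the $G$ orbit of a function spans a finite-dimensional space, then its average lies in that space. So the average is a finite linear combination of elements of the orbit.

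\section{Classification of Dually Epi-Translation Invariant Valuations}
\label{se:invariant}
In this section we prove Theorem~\ref{thm:invariant}. Fix $1\leq j\leq n$. For $a\in\cA_j$ and $h_1,\ldots,h_j\in\cH$, put
\[
\Lambda_a(h_1,\ldots,h_j)=\int_{\sn}h_1(z)\,a\big(z;z\otimes z,\Hess h_2(z),\ldots,\Hess h_j(z)\big)\d z.
\]
We begin with the structure of $\cA_j$ and $\cB_j$.

\begin{lemma}
\label{le:spaces}
\begin{enumerate}
\item[(a)] The linear map $a\mapsto\Lambda_a$ is injective on $\cA_j$.
\item[(b)] Every $a\in\cA_j$ is a finite sum $\sum_ig_i(z)D_{\bL_i}(z;\cdot)$ with polynomial maps $g_i\colon\sn\to W$ and tuples $\bL_i$ from $\Kpol$.
\item[(c)] There is an isomorphism $b\mapsto\mu_b$ from $\cB_j$ to $\Val_j(G,W)$ such that $\Lambda_b(h_{K_1},\ldots,h_{K_j})$ is the polarization of $\mu_b$ at smooth bodies $K_1,\ldots,K_j$. For $b\in\cB_j$, the maps $g_i$ in (b) can be chosen constant.
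\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $\Lambda_a=0$. Since $h_1$ is arbitrary and the Hessians span the tangential matrices, $a(z;\cdot)^\flat=0$ for every $z$. Lemma~\ref{le:minors}(c) gives $a=0$.

(b) Let $G$ act on fields of polynomials by $(\vartheta a)(z;C)=\vartheta\,a(\vartheta^{-1}z;\vartheta^{-1}C\vartheta)$. This action sends $gD_\bL$ to $(\vartheta g\circ\vartheta^{-1})D_{\vartheta\bL}$. If $g$ is polynomial and $\bL$ is from $\Kpol$, then the orbit spans a finite-dimensional space. By Lemma~\ref{le:minors}(d), the average of $gD_\bL$ belongs to $\cA_j$, and it has the required form.

It remains to see that these averages span $\cA_j$. Choose $G$ invariant scalar products on $W$ and on $\cM_j$, and use the resulting $L^2$ product on $\sn$. If $a\in\cA_j$ is orthogonal to all the averages, then it is orthogonal to every $gD_\bL$, because $a$ is fixed by $G$. As polynomials are dense in $C(\sn)$, the element $a(z;\cdot)$ is orthogonal to $wD_\bL(z;\cdot)$ for all $z$, $w$, and $\bL$. These elements span $\cR_j(z)\otimes W$ by Lemma~\ref{le:minors}(d), so $a=0$.

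(c) If $b=\sum_iw_iD_{\bL_i}\in\cB_j$, then \eqref{eq:mixed_volume} shows that
\[
\Lambda_b(h_{K_1},\ldots,h_{K_j})=\sum\nolimits_iw_iV(K_1,\ldots,K_j,\bL_i).
\]
Hence $\mu_b=\sum_iw_iV(\,\cdot\,[j],\bL_i)$ depends only on $b$, is $G$ equivariant, and has polarization $\Lambda_b$. By (a), the linear map $b\mapsto\mu_b$ is injective.

Let $\cB_j'\subseteq\cB_j$ consist of the elements that have such a representation with bodies from $\Kpol$. Let $\mu\in\Val_j(G,W)$. By Theorem~\ref{thm:alesker} and the density of $\Kpol$, we can approximate $\mu$ by sums $\nu=\sum_iw_iV(\,\cdot\,[j],\bL_i)$ with bodies from $\Kpol$. Averaging over $G$ does not increase the distance to $\mu$. The average of $\nu$ is $\mu_b$, where $b\in\cB_j'$ is the average of $\sum_iw_iD_{\bL_i}$. So the image of $\cB_j'$ is dense in $\Val_j(G,W)$. Being finite-dimensional, it is the whole space. Injectivity now gives $\cB_j'=\cB_j$.
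\end{proof}

In the next three propositions, $\oZ\colon\fconvf\to W$ is a continuous, dually epi-translation invariant valuation that is homogeneous of degree $j$. The first two do not require equivariance.

Let $T=\sum_\nu T_\nu R_\nu$ be a distribution with values in $\cM_{j-1}\otimes W$, where $(R_\nu)$ is a basis of $\cM_{j-1}$. For smooth fields $C_2,\ldots,C_j$ of symmetric matrices, we write $T(C_2,\ldots,C_j)$ for the $W$-valued distribution $\sum_\nu R_\nu(C_2,\ldots,C_j)T_\nu$.

\begin{proposition}
\label{prop:current}
There is a unique compactly supported distribution $T$ on $\Rn$ with values in $\cM_{j-1}\otimes W$ such that
\begin{equation}
\label{eq:current}
\bZ(f_1,\ldots,f_j)=\big\langle T(\Hess f_2,\ldots,\Hess f_j),f_1\big\rangle
\end{equation}
for all $f_1,\ldots,f_j\in C^\infty(\Rn)$. The formula remains valid for $f_1,\ldots,f_j\in\cD$ that are smooth near $\supp T\cap\supp f_1$. In particular, $\bZ(f_1,\ldots,f_j)=0$ if this intersection is empty.
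\end{proposition}
\begin{proof}
We may assume that $W=\R$. We combine Theorem~\ref{thm:gw} with the structure theorem for distributions supported in a subspace \cite[Theorem 2.3.5]{hoermander}, in the coordinates $x_1,x_2-x_1,\ldots,x_j-x_1$. This gives finitely many compactly supported distributions $T_\beta$ on $\Rn$ with
\[
\bZ(f_1,\ldots,f_j)=\sum\nolimits_\beta\big\langle T_\beta,f_1\,\partial^{\beta_2}f_2\cdots\partial^{\beta_j}f_j\big\rangle.
\]
For $w\in\Rn$, let $e_w$ be the convex function $e^{\langle w,\cdot\rangle}$. For $\xi\in\Rn$ and $w_1=\xi-w_2-\cdots-w_j$, the expression
\[
p_\xi(w_2,\ldots,w_j)=\bZ(e_{w_1},\ldots,e_{w_j})=\sum\nolimits_\beta\langle T_\beta,e_\xi\rangle\,w_2^{\beta_2}\cdots w_j^{\beta_j}
\]
is a polynomial in $w_2,\ldots,w_j$.

Let $E$ be a $j$-dimensional subspace that contains $\xi,w_2,\ldots,w_j$, and let $\pi_E$ be the orthogonal projection onto $E$. The map $u\mapsto\oZ(u\circ\pi_E)$ is a valuation of top degree on the convex functions on $E$. By Theorem~\ref{thm:clm}, it is the integral of some $\zeta_E\in C_c(E)$ against the Monge--Amp\`ere measure on $E$. Since $\Hess e_w=e_w\,w\otimes w$, formula \eqref{eq:rank_one} yields
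\[
p_\xi(w_2,\ldots,w_j)=\frac1{j!}\,|\xi\wedge w_2\wedge\cdots\wedge w_j|^2\int_E\zeta_E(x)e_\xi(x)\d x.
\]
The same $E$ can be used when $w_2,\ldots,w_j$ are replaced by linear combinations of them. Hence $p_\xi$ satisfies the hypothesis of Lemma~\ref{le:minors}(a) with $k=j-1$, and it corresponds to some $R_\xi\in\cM_{j-1}$.

The coordinates of $R_\xi$ are linear combinations of the numbers $\langle T_\beta,e_\xi\rangle$, with coefficients that do not depend on $\xi$. So $R_\xi=\langle T,e_\xi\rangle$ for a compactly supported distribution $T$, and \eqref{eq:current} holds for exponentials. Both sides of \eqref{eq:current} are given by compactly supported distributions on $(\Rn)^j$, and these have the same Laplace transform. Thus \eqref{eq:current} holds for all smooth functions. Taking quadratic $f_2,\ldots,f_j$ proves uniqueness.

For the extension, apply \eqref{eq:current} to mollifications of the $f_i$. Mollification preserves convexity, so the left side converges by the continuity of $\bZ$. On the right side, the functions to which the $T_\nu$ are applied converge in $C^\infty$ on a neighborhood of $\supp T$.
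\end{proof}

For a function $\varphi$ on $[0,\infty)$ and $h\in\cH$, we write $h^\varphi(x)=\varphi(|x|)h(x/|x|)$. The following uniqueness statement is the key step.

\begin{proposition}
\label{prop:unique}
If $\bZ(h_1^\varphi,h_2,\ldots,h_j)=0$ for all $\varphi\in C_c^\infty((0,\infty))$ and $h_1,\ldots,h_j\in\cH$, then $\oZ=0$.
\end{proposition}
\begin{proof}
Again let $W=\R$, and let $T$ be as in Proposition~\ref{prop:current}. On $\Rno$, write $P$ for the matrix field $P_{x/|x|}$. We start with two observations.

First, let $f_3,\ldots,f_j$ be smooth on $\Rno$, where $j\geq2$. Define a symmetric matrix $S$ of distributions on $\Rno$ by $\tr(SC)=T(C,\Hess f_3,\ldots,\Hess f_j)$. We claim that
\begin{equation}
\label{eq:div}
\sum\nolimits_k\partial_kS_{kl}=0\qquad\text{for every }l.
\end{equation}
The claim is local, so we may assume that the $f_i$ are smooth on $\Rn$. For affine $\ell$ and all smooth $f_2$, we have $\bZ(\ell,f_2,\ldots,f_j)=0$. By \eqref{eq:current}, this means that $\sum_{k,m}\partial_k\partial_m(\ell S_{km})=0$. Choosing $\ell=1$ and then $\ell=x_l$ gives \eqref{eq:div}.

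Second, let $U$ be a distributional vector field on $\Rno$ with bounded support such that $PU=0$ and $\operatorname{div}U=0$. Then $U=0$. Indeed, $U=\lambda x$ for a distribution $\lambda$. In polar coordinates, $\operatorname{div}U=r^{1-n}\partial_r(r^n\lambda)$. So $r^n\lambda$ does not depend on $r$, and it vanishes for large $r$.

We now show by induction on $m\in\{1,\ldots,j\}$ that
\begin{equation}
\label{eq:induction}
T(C_2,\ldots,C_m,\Hess h_{m+1},\ldots,\Hess h_j)=0\qquad\text{on }\Rno
\end{equation}
for all constant symmetric matrices $C_i$ and all $h_i\in\cH$. For $m=1$ this is the hypothesis, because the functions $h^\varphi$ span a dense subspace of $C_c^\infty(\Rno)$.

Assume \eqref{eq:induction} for some $m<j$, and define $S$ by
\[
\tr(SC)=T(C_2,\ldots,C_m,C,\Hess h_{m+2},\ldots,\Hess h_j).
\]
Constant matrices are Hessians, so $S$ satisfies \eqref{eq:div}. By the induction hypothesis, $\tr(S\,\Hess h)=0$ for every $h\in\cH$. Taking $h=|x|$ gives $\tr(SP)=0$. Taking $h=\langle x,y\rangle^2/|x|$ and using \eqref{eq:hess_y} then gives $\langle SPy,Py\rangle=0$ for all $y\in\Rn$. Thus $PSP=0$.

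Let $A$ be a skew-symmetric matrix and $U=SAx$. Since $Ax=PAx$, we have $PU=0$. By \eqref{eq:div} and the symmetry of $S$, we have $\operatorname{div}U=\tr(SA)=0$. So $SAx=0$ by the second observation. For $y\in\Rn$ and the standard basis vectors $\epsilon_k$,
\[
|x|^2Py=\sum\nolimits_kx_k\,(x_ky-\langle x,y\rangle\epsilon_k),
\]
and each bracket is of the form $Ax$ with skew-symmetric $A$. Hence $SP=0$, and by symmetry $PS=0$. Now the second observation applies to each column of $S$ and gives $S=0$. This is \eqref{eq:induction} for $m+1$.

The case $m=j$ shows that $\supp T\subseteq\{o\}$. Let $v\in\fconvf$. After subtracting an affine function, we may assume that $v\geq0=v(o)$. For $\varepsilon>0$, the convex function $(v-\varepsilon)_+$ vanishes near $o$, so $\oZ((v-\varepsilon)_+)=0$ by Proposition~\ref{prop:current}. Letting $\varepsilon\to0^+$ gives $\oZ(v)=0$.
\end{proof}

To recover the density, we use the test functions
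\[
h^s(x)=(|x|-s)_+\,h(x/|x|),\qquad h\in\cH,\ s\geq0,
\]
where $h^0=h$. They can be made convex in a way that is uniform as $s\to0^+$.

\begin{lemma}
\label{le:test}
For $h\in\cH$ there is $c>0$ such that, with $q_s(x)=c\big((|x|-s)_++\sqrt{|x|^2+s^2}\big)$, the function $h^s+q_s$ is convex for every $s\geq0$. In particular, $h^s$ is the difference of two convex functions that depend continuously on $s\in[0,\infty)$.
\end{lemma}
\begin{proof}
For $s>0$ we have $(h^s+q_s)(x)=s(h^1+q_1)(x/s)$, and the case $s=0$ follows by taking limits. So it suffices to treat $s=1$. Inside the unit ball, $h^1$ vanishes.

Let $x=rz$ with $r>1$ and $z\in\sn$. Near $x$ we have $h^1=h-g$, where $g(x)=h(x/|x|)$. Here, $\Hess h(x)=r^{-1}\Hess h(z)$ is tangential. Moreover, $\Hess g(x)=r^{-2}\Hess g(z)$ and $\langle\Hess g(z)z,z\rangle=0$. Therefore, for $y=tz+u$ with $u\perp z$,
\[
|\langle\Hess h^1(x)y,y\rangle|\leq c_1\Big(\frac{|u|^2}{r}+\frac{|t||u|}{r^2}\Big)\leq2c_1\Big(\frac{|u|^2}{r}+\frac{t^2}{r^3}\Big),
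\]
with $c_1$ depending only on $h$. The Hessian of $\sqrt{|x|^2+1}$, evaluated at $y$, is
\[
\frac{|u|^2}{(r^2+1)^{1/2}}+\frac{t^2}{(r^2+1)^{3/2}}\geq2^{-3/2}\Big(\frac{|u|^2}{r}+\frac{t^2}{r^3}\Big).
\]
So for large $c$, the continuous function $h^1+q_1$ has a positive semidefinite Hessian off $\sn$. Across $\sn$, its outer normal derivative jumps by $h(z)+c$, which is non-negative for large $c$. Hence its restriction to every line is convex.
\end{proof}

\begin{proposition}
\label{prop:density}
If $\oZ$ is $G$ equivariant, then there is $\alpha\in C_c([0,\infty);\cA_j)$ with $\alpha(0)\in\cB_j$ such that
\begin{equation}
\label{eq:density}
\bZ(h_1^\varphi,h_2,\ldots,h_j)=\int_0^\infty\varphi''(s)\,\Lambda_{\alpha(s)}(h_1,\ldots,h_j)\d s
\end{equation}
for all $\varphi\in C_c^\infty((0,\infty))$ and $h_1,\ldots,h_j\in\cH$. Moreover, $\oZ(h_K)=\mu_{\alpha(0)}(K)$ for $K\in\Kn$.
\end{proposition}
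\begin{proof}
Let $\varphi\in C^\infty([0,\infty))$ vanish near $0$, and let $\varphi''$ have compact support. Then $h^\varphi=\int_0^\infty\varphi''(s)h^s\d s$. Split $\varphi''$ into its positive and negative parts, split $h_1^s$ as in Lemma~\ref{le:test}, and pass to the limit in Riemann sums. By the continuity of $\bZ$, we obtain
\begin{equation}
\label{eq:superposition}
\bZ(h_1^\varphi,h_2,\ldots,h_j)=\int_0^\infty\varphi''(s)\,\bZ(h_1^s,h_2,\ldots,h_j)\d s,
\end{equation}
where $s\mapsto\bZ(h_1^s,h_2,\ldots,h_j)$ is continuous on $[0,\infty)$.

By uniqueness, the distribution $T$ from Proposition~\ref{prop:current} is $G$ equivariant. Hence
\[
g\mapsto\big\langle T,\varphi(|x|)|x|^{1-j}g(x/|x|)\big\rangle
\]
is a $G$ equivariant distribution on $\sn$ with values in $\cM_{j-1}\otimes W$. Since $G$ is transitive, it is given by a smooth equivariant map $z\mapsto t_\varphi(z;\cdot)$. Indeed, after pulling it back to $G$ and multiplying it by the action of $\vartheta^{-1}$, we obtain a left invariant distribution on $G$, which is constant.

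By Lemma~\ref{le:minors}(b) and (c), there is a unique $a_\varphi(z;\cdot)\in\cR_j(z)\otimes W$ with $a_\varphi(z;\cdot)^\flat(C)=t_\varphi(z;P_zCP_z)$. Uniqueness implies that $a_\varphi\in\cA_j$. As $\Hess h_i(rz)=r^{-1}\Hess h_i(z)$ is tangential, \eqref{eq:current} becomes
\[
\bZ(h_1^\varphi,h_2,\ldots,h_j)=\Lambda_{a_\varphi}(h_1,\ldots,h_j).
\]

Fix $s\geq0$. Choose $\varphi_k$ as above such that the $\varphi_k''$ are probability densities with supports shrinking to $s$. By \eqref{eq:superposition}, $\Lambda_{a_{\varphi_k}}(h_1,\ldots,h_j)$ converges to $\bZ(h_1^s,h_2,\ldots,h_j)$ for all $h_1,\ldots,h_j$. By Lemma~\ref{le:spaces}(a), the coordinates of the maps $a\mapsto\Lambda_a(h_1,\ldots,h_j)$ span the dual of the finite-dimensional space $\cA_j$. So $a_{\varphi_k}$ converges to some $\alpha(s)\in\cA_j$, and
\begin{equation}
\label{eq:recover}
\bZ(h_1^s,h_2,\ldots,h_j)=\Lambda_{\alpha(s)}(h_1,\ldots,h_j).
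\end{equation}
For the same reason, $\alpha$ is continuous on $[0,\infty)$. It vanishes for large $s$, because the support of $h_1^s$ then misses that of $T$. Now \eqref{eq:superposition} gives \eqref{eq:density}.

Finally, $K\mapsto\oZ(h_K)$ belongs to $\Val_j(G,W)$. By Lemma~\ref{le:spaces}(c), it equals $\mu_b$ for some $b\in\cB_j$. Polarization gives $\bZ(h_1,\ldots,h_j)=\Lambda_b(h_1,\ldots,h_j)$ on $\cH$. Comparing this with \eqref{eq:recover} for $s=0$, we find that $\alpha(0)=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Let $\alpha\in C_c([0,\infty);\cA_j)$ with $\alpha(0)\in\cB_j$. Extend a basis of $\cB_j$ to a basis $(a_\nu)$ of $\cA_j$ and write $\alpha=\sum_\nu\beta_\nu a_\nu$. Then $\beta_\nu(0)=0$ unless $a_\nu\in\cB_j$. By Lemma~\ref{le:spaces}, we have $a_\nu=\sum_ig_{\nu i}D_{\bL_{\nu i}}$ with polynomial $g_{\nu i}$ and bodies from $\Kpol$, where the $g_{\nu i}$ are constant if $a_\nu\in\cB_j$. In either case, $\zeta_{\nu i}(x)=\beta_\nu(|x|)g_{\nu i}(x/|x|)$ extends to an element of $C_c(\Rn;W)$. Hence
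\begin{equation}
\label{eq:finite_sum}
\oZ_{j,\alpha}(v)=\sum_{\nu,i}\int_{\Rn}\zeta_{\nu i}\d\MA_{\bL_{\nu i}}(v)
\end{equation}
defines a continuous, dually epi-translation invariant valuation that is homogeneous of degree $j$. By \eqref{eq:ma_l}, it satisfies \eqref{eq:z_alpha}. Smooth functions are dense in $\fconvf$, so \eqref{eq:z_alpha} determines $\oZ_{j,\alpha}$ and shows that it is $G$ equivariant.

Let $\varphi\in C_c^\infty((0,\infty))$. Polarizing \eqref{eq:z_alpha} and mollifying $h_2,\ldots,h_j$, we get
\[
\bZ_{j,\alpha}(h_1^\varphi,h_2,\ldots,h_j)=\int_0^\infty\int_{\sn}r^{j-1}\,\alpha(r)\big(z;\Hess h_1^\varphi(rz),\Hess h_2(rz),\ldots,\Hess h_j(rz)\big)\d z\d r.
\]
We have $\langle\Hess h_1^\varphi(rz)z,z\rangle=\varphi''(r)h_1(z)$, and the other $j-1$ entries contribute the factor $r^{1-j}$. Lemma~\ref{le:minors}(c) therefore shows that $\oZ_{j,\alpha}$ satisfies \eqref{eq:density} with the given $\alpha$.

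Equation \eqref{eq:density} determines the distributional second derivative of $\alpha$ on $(0,\infty)$. Since $\alpha$ is continuous with compact support, it determines $\alpha$. Thus $\oZ_{j,\alpha}$ determines $\alpha$, and Proposition~\ref{prop:density} gives $\oZ_{j,\alpha}(h_K)=\mu_{\alpha(0)}(K)$. Together with Lemma~\ref{le:spaces}(c), this proves the first part of the theorem.

Conversely, let $\oZ$ be a continuous, dually epi-translation invariant, $G$ equivariant valuation. Its homogeneous components from Theorem~\ref{thm:clm} are unique, and hence equivariant. In particular, the constant component is a $G$ invariant vector. For the component $\oZ_j$ of degree $j\geq1$, let $\alpha_j$ be given by Proposition~\ref{prop:density}. Both $\oZ_j$ and $\oZ_{j,\alpha_j}$ satisfy \eqref{eq:density} with $\alpha_j$. By Proposition~\ref{prop:unique}, their difference vanishes.
\end{proof}

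\section{Classification of Polynomial Valuations}
\label{se:polynomial}
If $\oZ$ is polynomial of degree at most $d$, then its leading term is
\[
\oZ^{(d)}(v)[\ell]=\frac1{d!}\sum_{i=0}^d(-1)^{d-i}\binom di\oZ(v+i\ell).
\]
Hence $\oZ^{(d)}$ inherits from $\oZ$ the properties of being a valuation, continuous, $G$ equivariant, or dually simple. It is dually epi-translation invariant, because translating a polynomial does not change its part of top degree. It vanishes precisely when $\oZ$ is polynomial of degree at most $d-1$.

\begin{lemma}
\label{le:lift}
For $\zeta\in C_c(\Rn;W_k)$ and $\bL=(L_1,\ldots,L_{n-j})$, the map $\Psi_\zeta(\cdot;\bL)$ is a well-defined continuous valuation that is polynomial of degree at most $k$. Its leading term is $\int_{\Rn}\zeta\d\MA_\bL(v)$. It depends multilinearly on $\zeta,h_{L_1},\ldots,h_{L_{n-j}}$, and for $\vartheta\in G$,
\begin{equation}
\label{eq:lift_action}
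\vartheta\,\Psi_\zeta(v\circ\vartheta;\bL)=\Psi_{\vartheta\zeta\circ\vartheta^{-1}}(v;\vartheta\bL).
\end{equation}
\end{lemma}
\begin{proof}
By \cite[Theorem 1.9]{knoerr_ulivelli}, integrating against $\Theta_0(v;\cdot)$ a homogeneous polynomial in $(y,v(x))$ with coefficients in $C_c(\Rn)$ gives a continuous valuation. So $\Psi_\zeta$ is a continuous valuation. For convex $v\in C^2(\Rn)$,
\[
\Psi_\zeta(v)=\int_{\Rn}\zeta(x)\big[v(x)+\langle\nabla v(x),\cdot-x\rangle\big]\det(\Hess v(x))\d x.
\]
Adding an affine function $\ell$ to $v$ adds $\ell$ to the argument of $\zeta(x)$. Hence $\Psi_\zeta$ is polynomial of degree at most $k$, with leading term $\int\zeta\d\MA(v;\cdot)$. A change of variables gives \eqref{eq:lift_action} for $j=n$. Both statements extend from $C^2$ functions to $\fconvf$ by continuity.

On $C^2$ functions, $\Psi_\zeta$ is the diagonal of a symmetric $(n+k)$-linear form. Formula \eqref{eq:polarization}, with $n+k$ in place of $j$, extends this form continuously to a map $\bar\Psi_\zeta$ on $\fconvf^{n+k}$. The extension is again additive and positively homogeneous in each entry. Therefore $\Psi_\zeta(v+\sum_i\lambda_ih_{L_i})$ is a polynomial in the $\lambda_i$, and $\Psi_\zeta(v;\bL)$ is a constant multiple of $\bar\Psi_\zeta(v[j+k],h_{L_1},\ldots,h_{L_{n-j}})$. This proves multilinearity.

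By interpolation, $\Psi_\zeta(v;\bL)$ is a fixed linear combination of finitely many values $\Psi_\zeta(v+\sum_i\lambda_ih_{L_i})$. Each of these is a continuous valuation in $v$ that is polynomial of degree at most $k$. The remaining claims follow, since $j!/n!$ times the coefficient of $\lambda_1\cdots\lambda_{n-j}$ in $\MA(v+\sum_i\lambda_ih_{L_i};\cdot)$ is $\MA_\bL(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
By Lemma~\ref{le:lift}, the finite sums in the statement are continuous valuations that are polynomial of degree at most $d$. We claim that every $\oY\in\PV_0(G,W_d)$ is the leading term of a $G$ equivariant finite sum of maps $\Psi_\zeta(\cdot;\bL)$ with $\zeta\in C_c(\Rn;W_d)$ and smooth bodies.

Apply Theorem~\ref{thm:invariant} to the representation $W_d$. By \eqref{eq:finite_sum},
\[
\oY(v)=\sum\nolimits_i\int_{\Rn}\zeta_i\d\MA_{\bL_i}(v),
\]
where the $\bL_i$ are tuples from $\Kpol$ of various lengths, and $\zeta_i(x)=\beta_i(|x|)g_i(x/|x|)$ with polynomial $g_i$. The constant component of $\oY$ is included through the tuple $\bL=(B^n,\ldots,B^n)$ of length $n$, for which $\MA_\bL(v)$ is a fixed point mass at $o$.

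The valuation $\oX=\sum_i\Psi_{\zeta_i}(\cdot;\bL_i)$ has leading term $\oY$. The orbits of the $\zeta_i$ and of the support functions involved span finite-dimensional spaces. By Lemma~\ref{le:lift}, the valuations $v\mapsto\vartheta\oX(v\circ\vartheta)$ with $\vartheta\in G$ therefore span a finite-dimensional space. Their average is equivariant, and by \eqref{eq:lift_action} it is again a finite sum of the required form. Each of these valuations has leading term $\oY$, because $\oY$ is equivariant. So the average has leading term $\oY$, which proves the claim.

The claim shows that the sequence is exact. Given $\oZ\in\PV_d(G,W)$, apply the claim to $\oY=\oZ^{(d)}$ and subtract the resulting valuation from $\oZ$. The difference lies in $\PV_{d-1}(G,W)$, and the representation follows by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
If $v$ is one of the functions in the definition of dual simplicity, then $\partial v(\Rn)$ lies in a hyperplane. So $\MA(v;\cdot)$ and $\Theta_0(v;\cdot)$ vanish, and every $\Psi_\zeta$ is dually simple.

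Conversely, let $\oZ$ be as in the statement. By Theorem~\ref{thm:clm}, $\oZ^{(d)}(v)=\int\zeta_d\d\MA(v;\cdot)$ with $\zeta_d\in C_c(\Rn;W_d)$. This function is unique, as evaluation at $v=h_{B^n}(\cdot-x)$ shows. By Lemma~\ref{le:lift}, $\oZ-\Psi_{\zeta_d}$ is a continuous, dually simple valuation that is polynomial of degree at most $d-1$. Induction completes the proof.
\end{proof}

\section{Functional Intrinsic Moments with Singular Densities}
\label{se:vector}
We use the following two classifications, which correspond to the cases $W=\R$ and $W=\Rn$ of Theorem~\ref{thm:invariant}, written in terms of $[\Hess v]_j$.

By \cite[Theorems 1.4 and 1.5]{clm1}, for $\zeta\in D_j^n$ the integral $\oV_{j,\zeta}^*(v)=\int_{\Rn}\zeta(|x|)[\Hess v(x)]_j\d x$ extends continuously to $\fconvf$. Every continuous, dually epi-translation invariant, $\SO(n)$ invariant, real-valued valuation equals $c+\sum_{j=1}^n\oV_{j,\zeta_j}^*$ with unique $c\in\R$ and $\zeta_j\in D_j^n$.

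By \cite[Theorems A and C]{mm2}, for $\xi\in T_j^n$ the map $\ot_{j,\xi}^*$ extends to a continuous, $\On$ equivariant valuation. Every continuous, dually epi-translation invariant, $\SO(n)$ equivariant valuation with values in $\Rn$ equals $\sum_{j=1}^n\ot_{j,\xi_j}^*$ with unique $\xi_j\in T_j^n$. For $n=2$, equivariance under $\operatorname{O}(2)$ is required.

For $\alpha\in C_c([0,\infty))$, let
\[
\om_\alpha^*(v)=\int_{\Rn\times\Rn}\alpha(|x|)y\d\Theta_0(v;(x,y))
\]
be the functional moment vector of \cite{mm1}. It is one of the valuations $\Psi_\zeta$, so $\om_\alpha^*(v+rh_{B^n})$ is a polynomial in $r\geq0$. Denote its coefficient of $r^{n-j}$ by $\om_{j,\alpha}^*(v)$. This is a continuous valuation in $v$. The scalar analog of the identity below is due to \cite{clm3}.

\begin{proposition}
\label{prop:moments}
For $1\leq j\leq n$ and $\zeta\in D_j^n$, the map $\oz_{j+1,\zeta}^*$ in \eqref{eq:moments} extends uniquely to a continuous valuation on $\fconvf$. It is $\On$ equivariant, vertically translation invariant, and dually translation covariant with associated map $\oV_{j,\zeta}^*$. For $j<n$,
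\begin{equation}
\label{eq:moment_identity}
\oz_{j+1,\zeta}^*+\ot_{j+1,\zeta}^*=\om_{j,\alpha}^*,\qquad\text{where}\quad\alpha(s)=s^{n-j}\zeta(s)+(n-j)\int_s^\infty t^{n-j-1}\zeta(t)\d t.
\end{equation}
\end{proposition}
\begin{proof}
For $j=n$, the extension is $\om_\zeta^*$. Let $j<n$. By the definition of $D_j^n$, we have $\alpha\in C_c([0,\infty))$ and $\zeta\in T_{j+1}^n$. So it suffices to prove \eqref{eq:moment_identity} for convex $v\in C^2(\Rn)$, where all integrals converge absolutely because $j\geq1$. The extension is then $\om_{j,\alpha}^*-\ot_{j+1,\zeta}^*$, and its properties follow from \eqref{eq:moments} by continuity.

If $w\in\fconvf$ is differentiable at each point of $s\,\sn$, then
\begin{equation}
\label{eq:boundary}
\Rn\setminus\partial w(sB^n)=\{\nabla w(x)+\lambda x:|x|=s,\ \lambda>0\}.
\end{equation}
For the inclusion from left to right, take $y\notin\partial w(sB^n)$ and use the optimality condition at a minimizer of $w-\langle y,\cdot\rangle$ on $sB^n$. For the converse, suppose that $\nabla w(x)+\lambda x\in\partial w(x')$ with $|x'|\leq s$. Monotonicity of $\partial w$ gives $\lambda\langle x,x-x'\rangle\leq0$. This forces $x'=x$, which contradicts $\lambda>0$.

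Let $r,s>0$ and $q(x)=|x|^2/2$. The functions $v+rh_{B^n}$ and $v+(r/s)q$ have the same gradient on $s\,\sn$. By \eqref{eq:boundary}, their subdifferentials map $sB^n$ onto the same set. Writing $m(A)=\int_Ay\d y$, we obtain
\begin{equation}
\label{eq:ball_moment}
m\big(\partial(v+rh_{B^n})(sB^n)\big)=\int_{sB^n}\Big(\nabla v(x)+\frac rs\,x\Big)\det\Big(\Hess v(x)+\frac rs\operatorname{Id}\Big)\d x.
\end{equation}
The coefficient of $r^{n-j}$ on the right is $s^{j-n}c(s)$, where
\[
c(s)=\int_{sB^n}\big(\nabla v(x)[\Hess v(x)]_j+x\,[\Hess v(x)]_{j+1}\big)\d x.
\]

Assume first that $\zeta$ is of class $C^1$ and constant near $0$. Then $\alpha'(s)=s^{n-j}\zeta'(s)$ has compact support in $(0,\infty)$. The integral of $y$ over $sB^n\times\Rn$ with respect to $\Theta_0(w;\cdot)$ is $m(\partial w(sB^n))$. Hence Fubini's theorem gives $\om_\alpha^*(w)=-\int_0^\infty\alpha'(s)\,m(\partial w(sB^n))\d s$ for every $w\in\fconvf$. By \eqref{eq:ball_moment},
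\[
\om_{j,\alpha}^*(v)=-\int_0^\infty\zeta'(s)c(s)\d s=\oz_{j+1,\zeta}^*(v)+\ot_{j+1,\zeta}^*(v).
\]

By uniform approximation, this identity extends to $\zeta\in C_c([0,\infty))$. For general $\zeta\in D_j^n$, apply it to $\zeta_\varepsilon(s)=\zeta(\max\{s,\varepsilon\})$. The corresponding function is $\alpha_\varepsilon(s)=\alpha(\max\{s,\varepsilon\})$, which tends to $\alpha$ uniformly as $\varepsilon\to0^+$. Thus $\om_{j,\alpha_\varepsilon}^*(v)\to\om_{j,\alpha}^*(v)$. The other side converges by dominated convergence, since $|\zeta_\varepsilon(s)|$ is bounded by a fixed multiple of $s^{j-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The map $\oz_1^*$ is a continuous, vertically translation invariant, $\On$ equivariant valuation. It is dually translation covariant, and its associated map is the constant $1$. Together with Proposition~\ref{prop:moments}, this shows that the sums in the statement have the required properties.

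Conversely, let $\oz$ be given. Its leading term is $\oz^{(1)}(v)[\ell]=\oz^0(v)\nabla\ell$. Hence $\oz^0$ is a continuous, dually epi-translation invariant, $\SO(n)$ invariant valuation. So $\oz^0=c+\sum_j\oV_{j,\zeta_j}^*$ with unique $c$ and $\zeta_j\in D_j^n$. By Proposition~\ref{prop:moments}, the valuation $\oz-c\,\oz_1^*-\sum_j\oz_{j+1,\zeta_j}^*$ is continuous, equivariant, and dually epi-translation invariant. It therefore equals $\sum_j\ot_{j,\xi_j}^*$ with unique $\xi_j\in T_j^n$.
\end{proof}

\section{Classification of Tensor-Valued Valuations}
\label{se:tensor}
Let $G=\On$, and let $W$ be the space of symmetric tensors of rank $p$. For $k\in I$, define
\begin{align*}
a_k(z;C)&=Q^{\frac{p-k}2}z^k\,D(C[j],P_z[n-j]),\\
b_k(z;C)&=Q^{\frac{p-k}2}D(C[j],\Hess Y_k(z),P_z[n-j-1])\qquad(k\geq2,\ j<n).
\end{align*}
These are elements of $\cA_j$. By \eqref{eq:ma_l}, the densities $\beta_ka_k$ and $\gamma_kb_k$ in \eqref{eq:z_alpha} give the terms in Corollary~\ref{cor:tensor}. The corollary is thus a consequence of Theorem~\ref{thm:invariant} and the following result.

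\begin{lemma}
The elements $a_k$ and $b_k$, with $a_k$ restricted to $k\leq1$ if $j=1$, form a basis of $\cA_j$. The subspace $\cB_j$ is spanned by the $b_k$ together with $a_0$, if $p$ is even, and by the $b_k$ alone, if $p$ is odd.
\end{lemma}
\begin{proof}
We first bound $\dim\cA_j$. Fix $z$, write $y=tz+u$ with $u\perp z$, and let $a\in\cA_j$. By Lemma~\ref{le:minors}(c), $a$ is determined by
\[
a(z;\cdot)^\flat(C)(y)=\sum_{l=0}^pt^{p-l}\pi_l(C,u).
\]
Here, $\pi_l(\cdot,u)\in\cT_{j-1}(z)$, and $\pi_l$ is homogeneous of degree $l$ in $u$ and invariant under $\operatorname{O}(z^\perp)$. The map $-\operatorname{Id}$ of $z^\perp$ shows that $\pi_l=0$ for odd $l$. The average of $\dt_F$ over $\operatorname{O}(z^\perp)$ is the same for all $(j-1)$-dimensional $F\subseteq z^\perp$, so $\pi_0$ lies in a one-dimensional space.

For even $l\geq2$, fix a unit vector $u$. Then $\pi_l$ is determined by $\pi_l(\cdot,u)$, which is invariant under the stabilizer $H$ of $z$ and $u$. If $j\in\{1,n\}$, then $\cT_{j-1}(z)$ is one-dimensional. Otherwise, every $(j-1)$-dimensional $F\subseteq z^\perp$ has the form
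\[
F=F_0\oplus\R(\cos\tau\,u+\sin\tau\,u'),
\]
where $F_0$, $z$, $u$, and the unit vector $u'$ are pairwise orthogonal. Averaging $\dt_F$ with its image under the reflection in $(u')^\perp$ gives $\cos^2\tau\,\dt_{F_0\oplus\R u}+\sin^2\tau\,\dt_{F_0\oplus\R u'}$. The $H$ averages of $\dt_{F_0\oplus\R u}$ and $\dt_{F_0\oplus\R u'}$ do not depend on $F_0$ and $u'$. So the $H$ invariant elements of $\cT_{j-1}(z)$ form a space of dimension at most $2$. Altogether, $\dim\cA_j\leq|I|$ for $j\in\{1,n\}$, and $\dim\cA_j\leq2|I|-1$ otherwise.

These bounds equal the number of listed elements, so it remains to check linear independence. The $a_k$ are independent because the functions $|y|^{p-k}t^k$ are. This settles the case $j=n$. For $j<n$, formula \eqref{eq:hess_y} gives
\[
b_k=(1-k)a_k+k(k-1)|y|^{p-k}t^{k-2}D(C[j],u\otimes u,P_z[n-j-1]).
\]
Let $j\geq2$ and $u\neq o$. The polynomial $D(C[j],u\otimes u,P_z[n-j-1])$ is non-zero and does not change when $u\otimes u$ is added to $C$, whereas $D(C[j],P_z[n-j])$ does change. So these two polynomials in $C$ are independent, and hence so are the $a_k$ and $b_k$. For $j=1$, the formula reads
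\[
b_k=\frac{k-1}{n-1}\big(k\,a_{k-2}-(n-1+k)\,a_k\big),
\]
so the $b_k$ together with $a_{\min I}$ are independent.

Clearly $a_0\in\cB_j$. Also $b_k\in\cB_j$, since the coordinates of $Y_k$ belong to $\cH$. Now suppose that $a=\sum_{k\geq1}c_ka_k\in\cB_j$, where only $k=1$ is allowed if $j=1$. Write $a=g(z)D(C[j],P_z[n-j])$. By Lemma~\ref{le:spaces}(c), $\Lambda_a(\ell,h_2,\ldots,h_j)=0$ for every linear function $\ell$, since $\ell$ is the support function of a point. For $j=1$ this says that $\int_{\sn}\ell g\d z=0$, so $c_1=0$.

For $j\geq2$, take $h_3=\cdots=h_j=h_{B^n}$. We obtain
\[
\int_{\sn}\ell g\,\big(\Delta h_2+(n-1)h_2\big)\d z=0
\]
for all $h_2\in\cH$, where $\Delta$ is the spherical Laplacian. So each coordinate of $\ell g$ is a spherical harmonic of degree one, that is, a linear function. It vanishes where $\ell$ does, so it is a multiple of $\ell$. Hence $g$ is constant. Since $g(z)(y)=\sum_{k\geq1}c_k|y|^{p-k}\langle z,y\rangle^k$, all $c_k$ vanish.
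\end{proof}

\end{document}
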